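\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\rlg}{\mathcal L}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\subjclass[2020]{22E67, 15A23}

\begin{document}
\title[Rational Loop Groups and Row Reduction]{Generating Rational Loop Groups by Row Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goertsches' generating theorems for the rational loop group of $\GL(n,\C)$ and for its subgroup defined by the $\GL(n,\R)$--reality condition. It uses only the fundamental theorem of algebra and Gaussian elimination. It also shows that simple elements built from $n^2$ fixed projections of rank one are enough.
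\end{abstract}

\maketitle

\section{Introduction}
Rational loops act on the solutions of many integrable systems by dressing \cite{TU}. This action can be computed explicitly for loops with few poles, so one would like to know that such \emph{simple elements} generate the whole group. For the $\Un(n)$--reality condition this is a theorem of Uhlenbeck \cite{U}; other compact real forms were treated by Donaldson, Fox and Goertsches \cite{DFG}.

Goertsches \cite[Theorems 3.1 and 4.1]{G} found generators when there is no reality condition, and when the real form is $\GL(n,\R)$. They are listed in Tables \ref{tab:C} and \ref{tab:R} below. His proof removes singularities by induction, first on the pole data and then on the vanishing order of the determinant. A third induction, on the kernels of the Laurent coefficients, deals with the last singularity. Starting from these theorems, Wang, Goertsches and Wang \cite[Theorems 2.3 and 2.5]{WGW} showed by one more induction that the nilpotent generators $m_{\al,k,N}$ are redundant. They asked for a direct proof that does not pass through these generators.

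The complex case also follows from earlier work in systems theory. Zuidwijk \cite{Z} proved that a rational matrix function with value $\Id$ at $\infty$ is a product of factors $\Id+(\la-\beta)^{-1}A$ with $A$ of rank one, and each such factor occurs in Table \ref{tab:C}. That approach rests on state space realizations and on the reduction of pairs of matrices to complementary triangular forms; see \cite[Chapter 10]{BGKR}. It gives a bound on the number of factors, which we do not recover.

In this paper we work at $\la=\infty$ and never examine the singularities of the loop. The diagonal entries of a normalized loop have value $1$ there, so they can serve as pivots, and Gaussian elimination stays inside the group. Every matrix needed in the elimination is a quotient of loops of the form
\[
\Id+h(\la)\pi,
\]
where $\pi$ is a constant projection and $h$ is a scalar function with $h(\infty)=0$. To split such a loop into simple elements, one only has to factor the function $1+h$.

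Sections \ref{sec:C} and \ref{sec:R} carry this out in the complex and in the real case. We obtain the generating theorems of \cite{G} together with their refinements in \cite{WGW}, which answers the question above for these two groups. (The group $\Un(p,q)$, also studied in \cite{WGW}, is not considered here.) In the real case the generators $r_{\al,\beta,V,W}$ turn out to be redundant as well.

The ingredients are not new. Elimination for matrices congruent to the identity is a standard device for linear groups over local rings, cf.~\cite{K,B}, and variants of the identity \eqref{eq:key} below appear in \cite[Section 2]{WGW} for particular functions $h$ of degree one and two. Our observation is that, once the identity is used for all $h$, these two facts prove the generating theorems on their own.

Section \ref{sec:S} is a supplement that the main proofs do not use. It recovers the information on the singularities of the factors that is implicit in the argument of \cite{G}.

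\section{Preliminaries}
A \emph{rational loop} is an $n\times n$ matrix $g$ with entries in $\C(\la)$ whose determinant is not identically zero. Its \emph{singularities} are the poles of $g$ and of $g^{-1}$. We call $g$ \emph{negative} if $g(\infty)=\Id$. As in \cite{G}, the group of negative loops is denoted by $\rlg_-(\GL(n,\C),\C^n)$. The subgroup defined by the \emph{$\GL(n,\R)$--reality condition}
\[
\overline{g(\bar\la)}=g(\la)
\]
is denoted by $\rlg_-^\tau(\GL(n,\C),\C^n)$. This condition says that the entries of $g$ lie in $\R(\la)$.

For $K=\C$ or $\R$, put
\[
\fm_K=\{h\in K(\la)\mid h(\infty)=0\}.
\]
The two groups thus consist of all matrices $g$ for which $g-\Id$ has entries in $\fm_\C$, respectively $\fm_\R$. If $h\in\fm_K$, then $1+h$ is a quotient of two monic polynomials over $K$ of the same degree.

We write $e_{ij}$ for the matrix with entry $1$ in position $(i,j)$ and zeros elsewhere. A direct sum decomposition of $\C^n$ determines projections $\pi_V,\pi_W,\dots$ onto its summands $V,W,\dots$. For $\C^n=V\oplus W$ and scalar functions $f_1,f_2$ we have
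\begin{equation}\label{eq:mult}
(f_1\pi_V+\pi_W)(f_2\pi_V+\pi_W)=f_1f_2\,\pi_V+\pi_W.
\end{equation}

\section{The full rational loop group}\label{sec:C}
Table \ref{tab:C} lists the simple elements of \cite{G} for this group. In both tables $k$ is a positive integer.

\begin{table}[h]
\caption{Simple elements without reality condition}\label{tab:C}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
Name & Definition & Conditions\\
\hline
$p_{\al,\beta,V,W}$ & $\frac{\la-\al}{\la-\beta}\,\pi_V+\pi_W$ & $\al\ne\beta$, \ $\C^n=V\oplus W$\\
\hline
$m_{\al,k,N}$ & $\Id+(\la-\al)^{-k}N$ & $N^2=0$\\
\hline
\end{tabular}
\end{table}

\begin{thm}\label{thm:C}
The simple elements in Table \ref{tab:C} generate $\rlg_-(\GL(n,\C),\C^n)$. In fact, every negative loop is a product of loops $p_{\al,\beta,V,W}$ with $\dim V=1$.
\end{thm}

\begin{proof}
All loops in the table are negative, so it suffices to prove the second statement. Let $H$ be the set of finite products of loops $p_{\al,\beta,V,W}$ with $\dim V=1$. It is a group, since $p_{\al,\beta,V,W}^{-1}=p_{\beta,\al,V,W}$.

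\smallskip
\emph{Step 1: $\Id+h\pi\in H$ for every $h\in\fm_\C$ and every projection $\pi$ of rank one.}
Let $V$ be the image and $W$ the kernel of $\pi$. Write $1+h=\prod_l\frac{\la-\al_l}{\la-\beta_l}$ in lowest terms. By \eqref{eq:mult},
\[
\Id+h\pi=(1+h)\pi_V+\pi_W=\prod_l p_{\al_l,\beta_l,V,W}.
\]

\emph{Step 2: $\Id+he_{ij}\in H$ for every $h\in\fm_\C$ and all $i,j$.}
The case $i=j$ is contained in Step 1. If $i\ne j$, then $e_{ij}e_{ii}=0$, so
\begin{equation}\label{eq:key}
(\Id+he_{ij})(\Id+he_{ii})=\Id+h(e_{ii}+e_{ij}).
\end{equation}
Both $e_{ii}$ and $e_{ii}+e_{ij}$ are projections of rank one, and the claim follows from Step~1.

\smallskip
\emph{Step 3: Every negative loop $g=(g_{ij})$ lies in $H$.}
For $i\neq j$ we have $g_{ij}(\infty)=0$ and $g_{jj}(\infty)=1$, hence $h=-g_{ij}/g_{jj}\in\fm_\C$. Multiplying $g$ on the left by $\Id+he_{ij}\in H$ adds $h$ times row $j$ to row $i$. The result is again a negative loop, and its $(i,j)$--entry is zero. In this way we clear the off-diagonal entries of the columns $j=1,\dots,n$ in turn. No zero created earlier is lost, because row $j$ already vanishes in the first $j-1$ columns when it is used. We arrive at a diagonal negative loop. It has the form $\prod_i(\Id+h_ie_{ii})$ with $h_i\in\fm_\C$, and so lies in $H$. Therefore $g\in H$.
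\end{proof}

\begin{rem}
Only the $n^2$ projections $e_{ii}$ and $e_{ii}+e_{ij}$ were used, and no smaller number will do. Indeed, the coefficient of $\la^{-1}$ at $\infty$ defines a homomorphism from $\rlg_-(\GL(n,\C),\C^n)$ onto the additive group of $n\times n$ matrices, and it sends $p_{\al,\beta,V,W}$ to $(\beta-\al)\pi_V$.
\end{rem}

\begin{exam}\label{ex:nil}
Let $n=2$, and let $V$, $W$, $W'$ be the lines through $(1,0)$, $(1,-1)$, $(0,1)$. For $h=\la^{-k}$, Steps 1 and 2 give
\[
m_{0,k,e_{12}}=\prod_{\zeta^k=-1}p_{\zeta,0,V,W}\ \prod_{\zeta^k=-1}p_{0,\zeta,V,W'}.
\]
\end{exam}

\section{The $\GL(n,\R)$--reality condition}\label{sec:R}
The simple elements of \cite{G} for the real case are given in Table \ref{tab:R}. All of them are negative and satisfy the reality condition.

\begin{table}[h]
\caption{Simple elements with reality condition}\label{tab:R}
\centering
\renewcommand{\arraystretch}{1.5}
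\begin{tabular}{|c|c|c|}
\hline
Name & Definition & Conditions\\
\hline
$p_{\al,\beta,V,W}$ & $\frac{\la-\al}{\la-\beta}\,\pi_V+\pi_W$ &
\begin{tabular}{c}$\al,\beta\in\R$, \ $\C^n=V\oplus W$\\ $\overline V=V$, \ $\overline W=W$\end{tabular}\\
\hline
$q_{\al,\beta,V,W}$ & $\frac{(\la-\al)(\la-\bar\al)}{(\la-\beta)(\la-\bar\beta)}\,\pi_V+\pi_W$ &
\begin{tabular}{c}$\al$ or $\beta\notin\R$, \ $\C^n=V\oplus W$\\ $\overline V=V$, \ $\overline W=W$\end{tabular}\\
\hline
$r_{\al,\beta,V,W}$ & $\frac{\la-\al}{\la-\beta}\,\pi_V+\pi_W+\frac{\la-\bar\al}{\la-\bar\beta}\,\pi_{\overline V}$ &
$\C^n=V\oplus W\oplus\overline V$, \ $\overline W=W$\\
\hline
$m_{\al,k,N}$ & $\Id+(\la-\al)^{-k}N$ & $\al\in\R$, \ $N^2=0$, \ $\overline N=N$\\
\hline
\end{tabular}
\end{table}

\begin{thm}\label{thm:R}
The simple elements in Table \ref{tab:R} generate $\rlg_-^\tau(\GL(n,\C),\C^n)$. In fact, every loop in this group is a product of loops $p_{\al,\beta,V,W}$ and $q_{\al,\beta,V,W}$ from Table \ref{tab:R} with $\dim V=1$.
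\end{thm}

\begin{proof}
Let $H$ be the set of these products. It is a group, because interchanging $\al$ and $\beta$ inverts each factor. Only Step 1 of the previous proof has to be adapted.

Let $\pi$ be a real projection of rank one; its image $V$ and kernel $W$ in $\C^n$ are invariant under conjugation. For $h\in\fm_\R$, write
\[
1+h=\frac{P/\la^d}{Q/\la^d}
\]
with monic real polynomials $P,Q$ of degree $d$. Both $P/\la^d$ and $Q/\la^d$ are products of functions
\[
\frac{\la-\al}{\la}\quad(\al\in\R\setminus\{0\})
\qquad\text{and}\qquad
\frac{(\la-\al)(\la-\bar\al)}{\la^2}\quad(\al\notin\R).
\]
By \eqref{eq:mult}, the loop $\Id+h\pi$ is a product of loops $p_{\al,0,V,W}$, $q_{\al,0,V,W}$ and their inverses, so it lies in $H$.

Steps 2 and 3 now apply with $\fm_\R$ in place of $\fm_\C$: the projections in \eqref{eq:key} are real, and elimination on a matrix over $\R(\la)$ stays within $\R(\la)$.
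\end{proof}

\begin{rem}
The loops $q_{\al,\beta,V,W}$ are needed in the second statement, since the determinant of a product of real loops $p_{\al,\beta,V,W}$ has only real zeros.
\end{rem}

\section{Prescribed singularities}\label{sec:S}
As Example \ref{ex:nil} shows, our factors may be singular at points where their product is not. The generating theorems allow this. If one wishes to avoid it, as the proof in \cite{G} does up to one auxiliary real point, it is enough to admit the nilpotent generators and to replace division by the Euclidean algorithm. The last assertion below is the one-singularity case of \cite{G}, stated separately in \cite[Theorem 2.2]{WGW}.

\begin{prop}
Let $K=\C$ or $\R$, and let $g$ be a negative loop with entries in $K(\la)$. Let $S\subset\C$ be a finite set that contains the singularities of $g$ and a point $\beta\in K$; if $K=\R$, assume $\overline S=S$. Then $g$ is a product of simple elements from Table \ref{tab:C}, respectively Table \ref{tab:R}, whose singularities lie in $S$. If $S=\{\beta\}$, only the loops $m_{\beta,k,N}$ are needed.
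\end{prop}

\begin{proof}
Let $H$ be the set of such products. It is a group, and it is invariant under conjugation by $\GL(n,K)$. Put
\[
t=\frac1{\la-\beta},\qquad u=\prod_{\al\in S}\frac{\la-\al}{\la-\beta}\in K[t].
\]
The functions in $K(\la)$ that are regular at $\infty$ and have no poles outside $S$ form the ring $R=K[t][u^{-1}]$. It is Euclidean, being a localization of $K[t]$, and $g\in\GL(n,R)$.

A unit $f$ of $R$ with $f(\infty)=1$ is a product of integer powers of the functions $\frac{\la-\al}{\la-\beta}$ with $\al\in S\setminus\{\beta\}$. If $K=\R$, conjugate points have equal exponents. Hence $D_i(f)=\Id+(f-1)e_{ii}$ lies in $H$ by \eqref{eq:mult}. Replacing $g$ by $D_1(\det g)^{-1}g$, we may assume $g\in\SL(n,R)$.

Since $R$ is Euclidean, $g$ is a product of elementary matrices $\Id+fe_{ij}$ with $f\in R$ and $i\ne j$. Write each of them as $(\Id+he_{ij})(\Id+f(\infty)e_{ij})$, where $h=f-f(\infty)$. Move the constant factors to the right, conjugating the others as they pass. The product of the constant factors is $g(\infty)=\Id$. It therefore remains to show that $\Id+he_{ij}\in H$ for $h\in R\cap\fm_K$ and $i\ne j$.

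For large $s$ we have $u^sh=\sum_{k\ge1}c_kt^k\in K[t]$, and then
\[
D_i(u)^s\,(\Id+he_{ij})\,D_i(u)^{-s}=\Id+u^sh\,e_{ij}=\prod_k m_{\beta,k,c_ke_{ij}}\in H.
\]
This proves the first assertion. If $S=\{\beta\}$, then $\det g=1$ and $u=1$, so all the factors $D_i$ above are trivial.
\end{proof}

\end{document}
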